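\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\h}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}

\title{Boundary leaves of small curvature laminations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Breslin about codimension-one laminations
in finite volume hyperbolic 3-manifolds that have no interval bundle among their
complementary regions. If the principal curvatures of the leaves are at most
$\delta<1$ in absolute value, then no boundary leaf is simply connected. If $\delta$
is small, then no boundary leaf has cyclic fundamental group. The proof rests on one
inequality between distance functions, and shows that any $\delta<1/7$ is small enough.
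\end{abstract}

\maketitle

\section{Introduction}

Totally geodesic codimension-one laminations of closed hyperbolic 3-manifolds have
only finitely many leaves, all compact, by a theorem of Zeghib \cite{Zeghib}. Breslin
\cite{Breslin} showed that some topology survives in the boundary leaves when the
principal curvatures are only assumed to be small. We give a simpler proof of his two
theorems, with an explicit constant in the second.

\begin{thm}\label{thm1}
Let $M$ be a hyperbolic 3-manifold of finite volume, and let $\LL$ be a
codimension-one lamination in $M$, none of whose complementary regions is an interval
bundle over a surface. Suppose that, for some $\delta<1$, all principal curvatures of
all leaves lie in $[-\delta,\delta]$. Then no boundary leaf of $\LL$ is simply connected.
\end{thm}

\begin{thm}\label{thm2}
If moreover $\delta<1/7$, then no boundary leaf of $\LL$ has cyclic fundamental group.
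\end{thm}

Thus the constant $\delta_0$ of \cite[Theorem 2]{Breslin} can be any number in $(0,1/7)$.

The proof in \cite{Breslin} compares the circles at infinity of lifted leaves. It
produces a sequence of balls and shows that they are disjoint in $M$ by excluding the
possible relative positions of four leaves. For Theorem \ref{thm2} it divides into two
cases, and the second divides again into a parabolic and a loxodromic case.

We use neither circles at infinity nor these case distinctions. We show that outside a
compact set a boundary leaf with cyclic fundamental group is close to another leaf.
By connectedness, each end then has a single neighbor. A plane has only one end, and
convexity forces the two ends of an annulus to have the same neighbor. In both
situations the adjacent region is an interval bundle. The elementary inequality
\eqref{key} shows both that the neighbor is well defined and that the region fibers,
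two points which are stated without proof in \cite{Breslin}. Cusps are allowed throughout.

Three ideas are taken from \cite{Breslin}: three leaves bounding one region cannot come
close to one point, small balls tangent to a boundary leaf detect the finiteness of $M$,
and small curvature draws leaves together near a common axis. A non-quantitative form
of the first appears earlier in Leininger \cite[Lemma 5.4]{Leininger}. Our division of a
leaf into thick and thin parts imitates the guts and interstices of an essential
lamination (see Gabai and Kazez \cite{GK}). Inequality \eqref{key} is a form of the
classical criterion for two horoballs to be disjoint, applied to the horoballs which
a surface of small curvature is known to avoid (see \cite[Section 4]{ES}).

\section{Examples}

Write $M=\h^3/\Gamma$; we do not assume that $M$ is orientable. As usual, a lamination
is a closed subset of $M$, so its leaves are complete. We take the leaves to be of
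class $C^2$. A \textit{boundary leaf} is one that appears in the boundary of the
path-metric completion of a complementary region. The interval bundle structures we
construct are defined on this completion and restrict to the open region. Let
$\tilde\LL$ be the preimage of $\LL$ in $\h^3$, and put
\[
\delta=\tanh r,\qquad \epsilon=\log(2/\sqrt3).
\]
Since $\tanh\epsilon=1/7$, the hypothesis of Theorem \ref{thm2} says that $r<\epsilon$.

The following description of a single leaf is standard (see Uhlenbeck \cite{Uhlenbeck},
Epstein \cite{Epstein}, and El Emam and Seppi \cite{ES}). We recall the proof.

\begin{lem}\label{normal}
Each leaf $P$ of $\tilde\LL$ is a properly embedded plane. The signed distance $u$ from
$P$, with either choice of sign, is a $C^2$ function on $\h^3$ whose gradient lines are
unit speed geodesics. The sets $\{u>C\}$ and $\{u\le C\}$ are connected for every $C$,
and $\{u\le r\}$ is convex.
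\end{lem}

\begin{proof}
Choose a unit normal $\nu$ on the universal cover $\tilde P$, and map $\tilde P\times\R$
to $\h^3$ by $(x,t)\mapsto\exp_x(t\nu)$. The derivative keeps $\partial_t$ and the two
principal directions orthogonal, and preserves the length of $\partial_t$. It stretches
a principal direction of curvature $\tanh a$, where $|a|\le r$, by the factor
$\cosh(t+a)/\cosh a\ge 1/\cosh r$. As $\tilde P\times\R$ is complete, the map is a
covering, hence a diffeomorphism, and $u$ is the coordinate $t$. The Hessian of $u$ has
eigenvalues $0$ and the two numbers $\tanh(u+a)$. So $u$ is convex along geodesics
wherever $u>r$, and $\{u\le r\}$ is convex.
\end{proof}

The examples below place the hypotheses in context and are not used in the proofs.

\medskip
\noindent\textit{Three horoballs.}
Three mutually tangent horoballs have a point at distance exactly $\epsilon$ from each
of them. This configuration is the source of the number $1/7$. We do not claim that
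$1/7$ is optimal in Theorem \ref{thm2}.

\medskip
\noindent\textit{Boundary leaves with cyclic fundamental group.}
Consider the suspended stable lamination in the mapping torus of a pseudo-Anosov map of
a closed surface. Its complementary regions are bundles of ideal polygons over the
circle, and its boundary leaves have cyclic fundamental group. Breslin
\cite[Section 2]{Breslin} observed that it therefore cannot have very small curvature.
By Theorem \ref{thm2}, the supremum of the absolute values of its principal curvatures
is at least $1/7$ in any $C^2$ position.

\medskip
\noindent\textit{Simply connected boundary leaves.}
Breslin \cite[Section 2]{Breslin} also constructs laminations of small curvature with a
simply connected boundary leaf, by splitting open a leaf of a foliated neighborhood of a
totally geodesic surface. So interval bundles must be excluded. We will only need to
exclude them for one region adjacent to the leaf in question.

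\section{Proof of Theorem \ref{thm1}}

Let $P$ be a lift of a boundary leaf $L$, lying in the boundary of a component $W$ of
$\h^3\setminus\tilde\LL$. The stabilizer $G$ of $P$ in $\Gamma$ is isomorphic to
$\pi_1(L)$. The product charts of $\tilde\LL$ show that the frontier of $W$ is a union
of leaves, which we call \textit{faces}. For a face $Q$, let $u_Q$ be the signed distance
from $Q$ that is positive on $W$, and let $H_Q=\{u_Q<0\}$. If $R$ is another face, then
the connected set $H_Q\cup Q$ misses $R$ and meets $\overline W$, so $u_R>0$ on it. Hence
the sets $H_Q$ are pairwise disjoint.

\begin{lem}\label{angle}
Let $Q$ and $R$ be distinct faces. At every point of $\h^3$, the angle $\theta$ between
$\nabla u_Q$ and $\nabla u_R$ satisfies
\begin{equation}\label{key}
\sin(\theta/2)\ \ge\ e^{-(u_Q+u_R)/2}.
\end{equation}
In particular $u_Q+u_R\ge0$, and at no point do three distinct faces all have signed
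distance less than $\epsilon$.
\end{lem}

\begin{proof}
From a point $y$, travel a large distance $s$ down the gradient lines of $u_Q$ and $u_R$,
reaching points $p$ and $q$. The open balls about $p$ and $q$ of radii $s-u_Q(y)$ and
$s-u_R(y)$ lie in $H_Q$ and $H_R$, so they are disjoint. In the isosceles triangle $pyq$
we therefore have
\[
\sinh s\,\sin\frac\theta2=\sinh\frac{d(p,q)}2\ \ge\
\sinh\Big(s-\frac{u_Q(y)+u_R(y)}2\Big).
\]
Divide by $\sinh s$ and let $s\to\infty$ to get \eqref{key}. Among any three unit vectors,
two make an angle $\theta\le2\pi/3$. For the corresponding faces, \eqref{key} gives
$u_Q+u_R\ge2\epsilon$.
\end{proof}

So the faces form a locally finite family, and near a face $Q$ the set $W$ agrees with
$\{u_Q>0\}$. A shortest segment to $\overline W$ from a point outside it therefore lies
in some $H_Q\cup Q$. It follows that $W$ is exactly the set where all the $u_Q$ are positive.

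\begin{lem}\label{bundle}
If $u_Q$ is bounded on $P$ for some face $Q\ne P$, then the complementary region of $\LL$
covered by $W$ is an interval bundle over a surface.
\end{lem}

\begin{proof}
Suppose that $u_Q\le C$ on $P$. The connected set $E=\{u_Q>C\}$ misses $P$. It meets $H_R$
for every face $R\neq Q$, because $u_Q\ge-u_R$. Taking $R=P$ gives $E\subset H_P$. Since
the sets $H_R$ are disjoint, $P$ and $Q$ are the only faces.

By \eqref{key}, the field $\nabla u_P-\nabla u_Q$ never vanishes. Its normalization $X$ is
a complete $C^1$ vector field on $\h^3$, and $Xu_P=-Xu_Q=\sin(\theta/2)$. Along a flow line
$u_P+u_Q$ is constant, so by \eqref{key} the rate $\sin(\theta/2)$ is bounded away from zero.
Each flow line thus meets $\overline W=\{u_P\ge0,\ u_Q\ge0\}$ in an arc from $P$ to $Q$, and
crosses the surface $S=\{u_P=u_Q\}$ once, transversely. These arcs make $\overline W$ an
interval bundle over $S$. The stabilizer $\Gamma_W$ of $W$ preserves $S$ and $\pm X$, and acts
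freely and properly discontinuously. So the completed region $\overline W/\Gamma_W$ is an
interval bundle over $S/\Gamma_W$.
\end{proof}

It remains to find such a face $Q$. For each face $Q\ne P$ put
\[
U_Q=\{x\in P: u_Q(x)<\epsilon\},
\]
and call $T=P\setminus\bigcup_{Q\neq P}U_Q$ the \textit{thick part} of $P$. The sets $U_Q$ are
open in $P$, and they are pairwise disjoint by Lemma \ref{angle}, since $u_P=0$ on $P$. Hence
\begin{equation}\label{conn}
\text{every nonempty connected subset of $P\setminus T$ lies in exactly one $U_Q$.}
\end{equation}

\begin{lem}\label{thick}
If $G$ is trivial or cyclic, then $T\subset G\cdot D$ for some compact set $D\subset P$.
\end{lem}

\begin{proof}
Let $\eta=\epsilon/3$. For $x\in T$, let $x'$ be the point at distance $\eta$ from $x$ along
the positive normal to $P$. All the functions $u_Q$, including $u_P$, are positive on the open
$\eta$-ball about $x'$, so this ball lies in $W$. We claim that for $x,y\in T$ and
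$\gamma\in\Gamma$,
\begin{equation}\label{inv}
d(\gamma x',y')<\eta\quad\Longrightarrow\quad \gamma\in G\ \text{ and }\ d(\gamma x,y)<\epsilon.
\end{equation}
Indeed, $\gamma x'$ lies in both $\gamma W$ and $W$, so $\gamma W=W$ and $\gamma P$ is a face.
This face contains $\gamma x$, which is at distance less than $3\eta=\epsilon$ from $y$.
As $y\in T$, it must be $P$.

Since $M$ has finite volume, it is the union of a compact set and finitely many rank two
cusps \cite[Chapter D]{BP}. So there is a compact $K\subset M$ such that every point of $\h^3$
not lying over $K$ is moved less than $\eta$ by both generators of some subgroup
$\Z^2<\Gamma$. The group $G$ contains no $\Z^2$, so \eqref{inv} with $x=y$ shows that every
$x'$ lies over $K$. Cover $K$ by the images of finitely many open balls of radius $\eta/2$.
If $x'$ and $y'$ project into the same one of these images, then \eqref{inv} applies for some
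$\gamma$. So $T$ is covered by the $G$-translates of finitely many closed $\epsilon$-balls,
and we let $D$ be the intersection of $P$ with the union of these balls.
\end{proof}

Now suppose that $G$ is trivial. By Lemma \ref{thick}, $T$ lies in a closed disk in the plane
$P$ whose complement is connected. By \eqref{conn}, this complement lies in a single $U_Q$.
Then $u_Q$ is bounded on $P$, and Lemma \ref{bundle} contradicts the hypothesis on
complementary regions. \hfill$\Box$

\section{Proof of Theorem \ref{thm2}}

Keep the notation of the previous section, and suppose that $r<\epsilon$ and that $G$ is cyclic.
By Theorem \ref{thm1}, and because $\Gamma$ is torsion-free, $G\cong\Z$. Let $g$ be the square of
a generator. It preserves each side of $P$, so $gW=W$. It also preserves the orientation of $P$,
so $P/\langle g\rangle$ is an open annulus. We may therefore identify $P$ with $\R^2$ so that
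$g(a,b)=(a+1,b)$.

By Lemma \ref{thick}, $T$ lies in a strip $|b|\le N$. By \eqref{conn}, the half-planes $b>N$ and
$b<-N$ lie in sets $U_{Q_+}$ and $U_{Q_-}$. The half-planes are $g$-invariant and
$gU_Q=U_{gQ}$, so $gQ_\pm=Q_\pm$.

We show that $Q_+=Q_-$. Since $g$ is not elliptic, there is a point $\xi\in\partial\h^3$ such that
$g^nz\to\xi$ as $n\to+\infty$ for every $z\in\h^3$. The three sets
\[
\{u_P\le r\},\qquad\{u_{Q_+}\le r\},\qquad\{u_{Q_-}\le r\}
\]
are nonempty, closed and $g$-invariant, and they are convex by Lemma \ref{normal}. So each contains
a geodesic ray ending at $\xi$, namely a limit of segments $[z,g^nz]$. Rays with a common endpoint
are asymptotic, so some point is at distance less than $\epsilon-r$ from all three sets. At that
point $u_P$, $u_{Q_+}$ and $u_{Q_-}$ are all less than $\epsilon$. As $Q_\pm\neq P$,
Lemma \ref{angle} gives $Q_+=Q_-$.

Call this face $Q$. On $P$, the function $u_Q$ is less than $\epsilon$ outside the strip, and it
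is bounded on the strip because it is continuous and $g$-invariant. Lemma \ref{bundle} again
contradicts the hypothesis on complementary regions. \hfill$\Box$

\begin{thebibliography}{9}

\bibitem{BP}
R. Benedetti and C. Petronio, \emph{Lectures on hyperbolic geometry}, Universitext,
Springer, 1992.

\bibitem{Breslin}
W. Breslin, \emph{Small curvature laminations in hyperbolic 3-manifolds},
Algebr. Geom. Topol. \textbf{9} (2009), 723--729. arXiv:0901.1330.

\bibitem{ES}
C. El Emam and A. Seppi, \emph{On the Gauss map of equivariant immersions in hyperbolic space},
J. Topol. \textbf{15} (2022), 238--301. arXiv:2008.07390.

\bibitem{Epstein}
C. L. Epstein, \emph{The hyperbolic Gauss map and quasiconformal reflections},
J. Reine Angew. Math. \textbf{372} (1986), 96--135.

\bibitem{GK}
D. Gabai and W. H. Kazez, \emph{Group negative curvature for 3-manifolds with genuine
laminations}, Geom. Topol. \textbf{2} (1998), 65--77.

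\bibitem{Leininger}
C. J. Leininger, \emph{Small curvature surfaces in hyperbolic 3-manifolds},
J. Knot Theory Ramifications \textbf{15} (2006), 379--411. arXiv:math/0409455.

\bibitem{Uhlenbeck}
K. K. Uhlenbeck, \emph{Closed minimal surfaces in hyperbolic 3-manifolds},
Seminar on minimal submanifolds, Ann. of Math. Stud. \textbf{103},
Princeton Univ. Press, 1983, 147--168.

\bibitem{Zeghib}
A. Zeghib, \emph{Laminations et hypersurfaces g\'eod\'esiques des vari\'et\'es hyperboliques},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{24} (1991), 171--188.

\end{thebibliography}

\end{document}
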